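\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title[Critical well-posedness for a system of qDNLS]{A short proof of critical well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirayama (2014) proved small data global well-posedness and scattering at the scaling critical regularity for the laser-plasma system of M.~Colin and T.~Colin. We give a short proof of this theorem, in the same function spaces. Only the linear Strichartz estimate and a Besov embedding are quoted. Bilinear Strichartz estimates, $V^p$ spaces, $U^2$--$V^2$ duality and interpolation are not used. In dimensions $d\ge4$ the proof also covers the case in which the first two dispersion coefficients coincide.
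\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}=(u_0,v_0,w_0)
\end{cases}
\end{equation}
for $u,v,w:[0,\infty)\times\R^d\to\C^d$, with $d\ge2$ and nonzero real constants $\alpha,\beta,\gamma$. Colin and Colin \cite{CC04} proposed it to describe laser-plasma interaction. The scaling $A\mapsto\lambda^{-1}A(\lambda^{-2}t,\lambda^{-1}x)$, $A=(u,v,w)$, preserves both the system and the $\dot H^{s_c}$ norm of the data, where $s_c=d/2-1$. Our purpose is to simplify the small data theory at this regularity.

We begin with related equations. A derivative in a quadratic term cannot always be recovered: see Mizohata's necessary condition \cite{Mi85}, and Christ's ill-posedness result \cite{Ch} for the nonlinearity $u\p_xu$. For the nonresonant nonlinearity $\overline u(\nabla\cdot\overline u)$, on the other hand, Gr\"unrock \cite{Gr} obtained local well-posedness in $H^s$ for $s>s_c$.

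For \eqref{sys}, local solutions with $s>d/2+3$ were constructed in \cite{CC04}. At low regularity the theory depends on
\[
\theta:=\beta\gamma-\alpha\beta-\alpha\gamma,\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]
Hirayama \cite[Theorem 1.1, Corollary 1.2]{Hi} proved small data global well-posedness and scattering for $s\ge s_c$ when $d=2,3$ and $\theta>0$, and when $d\ge4$ and $\kappa\ne0$. Later papers treat further ranges of the coefficients \cite{HK,HKO}, systems with null structure \cite{IKO}, higher powers \cite{Hi2}, and non-existence when $\beta+\gamma=0$ \cite{KO}. We know of no earlier simplification of the proof in \cite{Hi}.

We now state the results. The closed ball of radius $r$ about the origin in a Banach space $H$ is written $B_r(H)$. The solution spaces are those of \cite{Hi}; they are recalled in Section~\ref{sec:proof}, together with the notion of solution.

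\begin{thm}\label{main}
Suppose that $\theta>0$ if $d=2,3$, and that $(\alpha-\gamma)(\beta+\gamma)\ne0$ if $d\ge4$.

{\rm(i)} There is $r_0>0$ with the following property. If $0<r\le r_0$ and $(u_0,v_0,w_0)\in B_r((\dot H^{s_c})^3)$, then \eqref{sys} has exactly one solution in the closed ball $\dot X^{s_c}_r([0,\infty))$ of the space
\[
\dot X^{s_c}([0,\infty))\subset C([0,\infty);(\dot H^{s_c})^3).
\]
The map from data to solutions is Lipschitz from $B_r((\dot H^{s_c})^3)$ to $\dot X^{s_c}([0,\infty))$.

{\rm(ii)} For each $s\ge s_c$, the same is true with $H^s$, $X^s$, $X^s_r$ in place of $\dot H^{s_c}$, $\dot X^{s_c}$, $\dot X^{s_c}_r$.
\end{thm}

\begin{rem}\label{reverse}
The symmetry $A(t)\mapsto\overline{A(-t)}$ gives the corresponding statement for negative times.
\end{rem}

\begin{cor}\label{scat}
For each of these solutions there are $u_\pm,v_\pm,w_\pm$ in $\dot H^{s_c}$ {\rm(}in $H^s$ in case {\rm(ii))} such that, in that space,
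\[
(u,v,w)(t)-(e^{it\alpha\Delta}u_\pm,e^{it\beta\Delta}v_\pm,e^{it\gamma\Delta}w_\pm)\to0\qquad(t\to\pm\infty).
\]
\end{cor}

\begin{rem}
These statements contain \cite[Theorem 1.1, Corollary 1.2]{Hi}. For $d\ge4$ they also allow $\alpha=\beta$. In that case \cite{Hi} gives local well-posedness for $s>s_c$, and the endpoint is listed as open in the introduction of \cite{HKO}. If $(\alpha-\gamma)(\beta+\gamma)=0$, the flow map is not $C^2$ in any $H^s$ \cite[Theorem 1.5]{Hi}, so a contraction argument can go no further when $d\ge4$. We do not revisit the subcritical results of \cite{Hi}.
\end{rem}

The proof in \cite{Hi} follows Hadac, Herr and Koch \cite{HHK}. It reduces the problem by $U^2$--$V^2$ duality to three trilinear propositions. To sum over the low frequency in them, it proves a bilinear Strichartz estimate, transfers it to $U^2$, and carries it to $V^2$ by logarithmic interpolation.

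Our main observation is that no gain in the ratio of the frequencies is needed. We keep the low frequency factor in one piece and place it in $L^4_tL^{2d}_x$, which the critical norm controls. A nonresonant product is then a sum of three terms, each estimated by H\"older's inequality (Lemma~\ref{nonres}). This one lemma serves for low-high, high-low and high-high interactions. Moreover, the Duhamel integrals of the three terms can be bounded in $U^2$ directly, by bisecting time intervals, so duality is unnecessary.

The ingredients themselves are known. Decomposition by modulation goes back to Bourgain \cite{Bo}. The resonance computation and the Lebesgue exponents below occur in \cite{Hi}, where the low frequencies are already kept together in the case that they carry the high modulation. Strichartz and modulation estimates are combined in a similar spirit for other systems in \cite{BH,KaT}. The facts about $U^2$ in Section~\ref{sec:U2} belong to the theory developed in \cite{KT,HHK}, and the bisection is the argument behind the embedding of $V^p$ in $U^q$ for $p<q$ and the Christ--Kiselev lemma \cite{CK}. We prove them to keep the paper self-contained.

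\medskip
\noindent{\bf Notation.}
The space-time Fourier transform of $u$ is $\widetilde u(\tau,\xi)$. The \emph{frequency support} of $u$ is the closure of the union over $t$ of the supports of the spatial Fourier transforms of $u(t)$. The letters $N,L$ range over $2^{\Z}$. Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_N$ be the Fourier multiplier with symbol $\psi_N(\xi)=\chi(|\xi|/N)-\chi(2|\xi|/N)\ge0$, and let $P_{\le N}=\sum_{L\le N}P_L$. We normalize the Sobolev norms by
\[
\|\phi\|_{\dot H^s}^2=\sum_NN^{2s}\|P_N\phi\|_{L^2}^2,\qquad
\|\phi\|_{H^s}=\|\phi\|_{\dot H^0}+\|\phi\|_{\dot H^s}\quad(s\ge0).
\]
Products of spaces carry the maximum norm. Implicit constants may depend on $d$, the exponents and the dispersion coefficients.

Section~\ref{sec:U2} contains the linear estimates and Section~\ref{sec:bil} the bilinear ones. Theorem~\ref{main} and Corollary~\ref{scat} are deduced in Section~\ref{sec:proof}.

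\section{The space $U^2$ and its properties}\label{sec:U2}

In this section $\sigma\in\R\setminus\{0\}$, and an \emph{interval} is a set $[a,b)$ with $-\infty<a<b\le\infty$.

\begin{defn}
An \emph{atom} is a finite sum $\sum_k\ee_{J_k}(t)\phi_k$, where the $J_k$ are disjoint intervals and $\sum_k\|\phi_k\|_{L^2}^2=1$. The space $U^2$ consists of the functions $f=\sum_j\lambda_ja_j$ with atoms $a_j$ and $\sum_j|\lambda_j|<\infty$. Its norm is the infimum of $\sum_j|\lambda_j|$ over such representations. We set
\[
\|u\|_{U^2_\sigma}:=\|e^{-it\sigma\Delta}u\|_{U^2},\qquad
\|u\|_{\dot Z^s_\sigma}:=\Big(\sum_NN^{2s}\|P_Nu\|_{U^2_\sigma}^2\Big)^{1/2}.
\]
Finally, $\D_\sigma$ is the set of $u\in U^2_\sigma$ whose frequency support is a compact subset of $\R^d\setminus\{0\}$.
\end{defn}

It is immediate that $U^2$ is a Banach space, that its norm is invariant under time translations and dominates $\sup_t\|f(t)\|_{L^2}$, and that each $f\in U^2$ has a limit as $t\to\infty$. Also $\|\overline u\|_{U^2_{-\sigma}}=\|u\|_{U^2_\sigma}$. We shall use three more consequences of the definition:
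\begin{align}
\Big\|\sum_k\ee_{J_k}\phi_k\Big\|_{U^2}&\le\Big(\sum_k\|\phi_k\|_{L^2}^2\Big)^{1/2},\label{step}\\
\|m(D)u\|_{U^2_\sigma}&\le\sup_{K}|m|\,\|u\|_{U^2_\sigma},\label{mult}\\
\|u\|_{\dot Z^0_\sigma}&\le\|u\|_{U^2_\sigma}.\label{orth}
\end{align}
In \eqref{step} the $J_k$ are disjoint intervals, and by completeness there may be countably many. In \eqref{mult}, $K$ is the frequency support of $u$; apply $(m\ee_K)(D)$ to each atom. For \eqref{orth} it suffices to consider one atom and to use \eqref{step} and $\sum_N\psi_N^2\le1$.

Call $(p,q)$ \emph{admissible} if $2<p<\infty$ and $2/p=d(1/2-1/q)$. The following textbook results are the only ones we quote; see \cite[Theorem 2.3.3]{Ca} and \cite[Proposition 2.20, Theorem 2.40]{BCD}.

\begin{prop}
{\rm(i) (Strichartz estimate and its dual.)} If $(p,q)$ is admissible and $J$ is an interval, then
\begin{equation}\label{stri}
\|e^{it\sigma\Delta}\phi\|_{L^p_tL^q_x}\lesssim\|\phi\|_{L^2},\qquad
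\Big\|\int_Je^{-it\sigma\Delta}F(t)\,dt\Big\|_{L^2}\lesssim\|F\|_{L^{p'}(J;L^{q'})}.
\end{equation}

{\rm(ii) (Besov embedding.)} If $2\le q\le\rho<\infty$ and $s=d/q-d/\rho$, then $\dot B^s_{q,2}\hookrightarrow L^\rho$. Hence, by Minkowski's inequality, for $p\ge2$ and $u\in L^\infty_tL^2_x$,
\begin{equation}\label{besov}
\|u\|_{L^p_tL^\rho_x}\lesssim\Big(\sum_NN^{2s}\|P_Nu\|_{L^p_tL^q_x}^2\Big)^{1/2}.
\end{equation}
\end{prop}

Let $\varphi$ be the Schwartz function with $\int\varphi(h)e^{-ih\tau}dh=\chi(2\tau)$. Given $M>0$ and $u\in U^2_\sigma$, put
\[
u^{\lo}(t):=\int_\R M\varphi(Mh)\,e^{ih\sigma\Delta}u(t-h)\,dh,\qquad u^{\hi}:=u-u^{\lo}.
\]
These operations commute with $P_N$, and $\widetilde{u^{\lo}}$ is supported where $|\tau+\sigma|\xi|^2|\le M$.

\begin{prop}\label{split}
For admissible $(p,q)$, uniformly in $M$,
\[
\|u\|_{L^p_tL^q_x}+\|u^{\lo}\|_{L^p_tL^q_x}\lesssim\|u\|_{U^2_\sigma},\qquad
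\|u^{\hi}\|_{L^2_{tx}}\lesssim M^{-1/2}\|u\|_{U^2_\sigma}.
\]
\end{prop}

\begin{proof}
We may assume that $f=e^{-it\sigma\Delta}u$ is an atom $\sum_k\ee_{J_k}\phi_k$. By \eqref{stri},
$\|u\|_{L^p_tL^q_x}^p\lesssim\sum_k\|\phi_k\|_{L^2}^p\le1$.
The function $e^{ih\sigma\Delta}u(t-h)$ corresponds to the atom $f(t-h)$, so Minkowski's inequality gives the bound for $u^{\lo}$.

For each $t$, at most two of the differences $\ee_{J_k}(t)-\ee_{J_k}(t-h)$ are nonzero, and each of them is nonzero on a set of measure at most $2|h|$. Thus $\|f-f(\cdot-h)\|_{L^2_{tx}}^2\le4|h|$, and
\[
\|u^{\hi}\|_{L^2_{tx}}\le\int_\R M|\varphi(Mh)|\,\|f-f(\cdot-h)\|_{L^2_{tx}}\,dh\lesssim M^{-1/2}.\qedhere
\]
\end{proof}

For $F\in L^\infty_tL^2_x$ we write
\[
I_\sigma F(t):=\ee_{[0,\infty)}(t)\int_0^te^{i(t-t')\sigma\Delta}F(t')\,dt'.
\]

\begin{prop}\label{duhamel}
{\rm(i)} If $(p,q)$ is admissible, then $\|I_\sigma F\|_{U^2_\sigma}\lesssim\|F\|_{L^{p'}_tL^{q'}_x}$.

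{\rm(ii)} If $\widetilde F$ is supported where $|\tau+\sigma|\xi|^2|\ge M$, then $\|I_\sigma F\|_{U^2_\sigma}\lesssim M^{-1/2}\|F\|_{L^2_{tx}}$.
\end{prop}

\begin{proof}
Let $f=e^{-it\sigma\Delta}I_\sigma F$.

(i) Normalize $\|F\|_{L^{p'}_tL^{q'}_x}=1$ and put $\omega(t)=\int_0^t\|F(t')\|_{L^{q'}}^{p'}dt'$. By \eqref{stri},
\[
\|f(b)-f(a)\|_{L^2}\lesssim(\omega(b)-\omega(a))^{1/p'}\qquad(0\le a\le b).
\]
For $n\ge0$, the nonempty sets among
\[
\{t\ge0:\ k2^{-n}\le\omega(t)<(k+1)2^{-n}\},\qquad0\le k\le2^n,
\]
partition $[0,\infty)$ into intervals, and these partitions are nested. On each interval replace $f$ by its value at the left endpoint, and call the result $f_n$. Then $\sup_t\|f-f_n\|_{L^2}\lesssim2^{-n/p'}$. So $f_{n+1}-f_n$ has $O(2^n)$ steps of size $O(2^{-n/p'})$, and \eqref{step} gives
\[
\|f\|_{U^2}\le\|f_0\|_{U^2}+\sum_{n\ge0}\|f_{n+1}-f_n\|_{U^2}\lesssim\sum_{n\ge0}2^{n/2-n/p'}\lesssim1,
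\]
because $p'<2$.

(ii) Normalize $\|F\|_{L^2_{tx}}=1$. The function $e^{-it\sigma\Delta}F$ has time frequencies $|\tau|\ge M$. It is therefore the derivative of some $G\in H^1(\R;L^2)$ with $\|G'\|_{L^2_{tx}}=1$ and $\|G\|_{L^2_{tx}}\le M^{-1}$, and $f=\ee_{[0,\infty)}(G-G(0))$.

Let $h_n=2^{-n}/M$. Let $G_n$ equal $G(kh_n)$ on $[kh_n,(k+1)h_n)$ for $k\ge0$, and vanish for $t<0$. Then $G_n\to\ee_{[0,\infty)}G$ pointwise. By \eqref{step}, the fundamental theorem of calculus and the Cauchy--Schwarz inequality,
\begin{align*}
\|G_0\|_{U^2}^2&\le\sum_{k\ge0}\|G(kh_0)\|_{L^2}^2\le2h_0^{-1}\|G\|_{L^2_{tx}}^2+2h_0\|G'\|_{L^2_{tx}}^2\le4M^{-1},\\
\|G_{n+1}-G_n\|_{U^2}^2&\le\sum_{k\ge0}\|G(kh_n+h_{n+1})-G(kh_n)\|_{L^2}^2\le h_{n+1}.
\end{align*}
The first line also bounds $\|G(0)\|_{L^2}^2$. Summing over $n$ yields $\|f\|_{U^2}\lesssim M^{-1/2}$.
\end{proof}

\section{Time global bilinear estimates}\label{sec:bil}

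Let $\sigma_1,\sigma_2,\sigma_3\in\R\setminus\{0\}$, and let $f\in\D_{\sigma_1}$ and $g\in\D_{\sigma_2}$ be scalar valued. By Bernstein's inequality all the products below lie in $L^\infty_tL^2_x$, and all dyadic decompositions of $f$ and $g$ are finite. The resonance function is
\begin{equation}\label{Omega}
\begin{split}
\Omega(\xi_1,\xi_2)&:=\sigma_3|\xi_1+\xi_2|^2-\sigma_1|\xi_1|^2-\sigma_2|\xi_2|^2\\
&=(\sigma_3-\sigma_1)|\xi_1|^2+2\sigma_3\,\xi_1\cdot\xi_2+(\sigma_3-\sigma_2)|\xi_2|^2.
\end{split}
\end{equation}

\begin{lemm}\label{nonres}
Suppose that $|\Omega(\xi_1,\xi_2)|\ge3M>0$ for all $\xi_1$ and $\xi_2$ in the frequency supports of $f$ and $g$, respectively. Then
\[
\|I_{\sigma_3}(fg)\|_{U^2_{\sigma_3}}\lesssim M^{-1/2}\|f\|_{\dot Z^{s_c}_{\sigma_1}}\|g\|_{U^2_{\sigma_2}}.
\]
\end{lemm}

\begin{proof}
Normalize both norms on the right to be $1$. Split $f$ and $g$ at height $M$, using $\sigma_1$ and $\sigma_2$ respectively, and write
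\[
fg=f^{\hi}g+f^{\lo}g^{\hi}+f^{\lo}g^{\lo}.
\]
The pair $(4,q)$ with $q=2d/(d-1)$ is admissible, and $s_c=d/2-d/d=d/q-d/(2d)$. Apply Proposition~\ref{split} to $g$ and to each $P_Nf$, and sum the latter bounds by \eqref{besov}. This gives
\[
\|f^{\hi}\|_{L^2_tL^d_x}+\|g^{\hi}\|_{L^2_{tx}}\lesssim M^{-1/2},\qquad
\|f^{\lo}\|_{L^4_tL^{2d}_x}+\|g\|_{L^4_tL^q_x}+\|g^{\lo}\|_{L^4_tL^q_x}\lesssim1.
\]
By H\"older's inequality,
\begin{align*}
\|f^{\hi}g\|_{L^{4/3}_tL^{q'}_x}&\le\|f^{\hi}\|_{L^2_tL^d_x}\|g\|_{L^4_tL^q_x}\lesssim M^{-1/2},\\
\|f^{\lo}g^{\hi}\|_{L^{4/3}_tL^{q'}_x}&\le\|f^{\lo}\|_{L^4_tL^{2d}_x}\|g^{\hi}\|_{L^2_{tx}}\lesssim M^{-1/2},\\
\|f^{\lo}g^{\lo}\|_{L^2_{tx}}&\le\|f^{\lo}\|_{L^4_tL^{2d}_x}\|g^{\lo}\|_{L^4_tL^q_x}\lesssim1.
\end{align*}
Proposition~\ref{duhamel}(i) takes care of the first two terms. Every point $(\tau,\xi)$ in the Fourier support of the third is a sum of points $(\tau_1,\xi_1)$ and $(\tau_2,\xi_2)$ in the Fourier supports of $f^{\lo}$ and $g^{\lo}$. Hence
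\[
\big|\tau+\sigma_3|\xi|^2\big|=\big|\Omega(\xi_1,\xi_2)+(\tau_1+\sigma_1|\xi_1|^2)+(\tau_2+\sigma_2|\xi_2|^2)\big|\ge M,
\]
and Proposition~\ref{duhamel}(ii) applies.
\end{proof}

In high dimensions a derivative on the lower frequency is harmless even in the presence of resonances.

\begin{lemm}\label{highd}
If $d\ge4$, then $\|I_{\sigma_3}(fg)\|_{U^2_{\sigma_3}}\lesssim\|f\|_{\dot Z^{s_c-1}_{\sigma_1}}\|g\|_{U^2_{\sigma_2}}$.
\end{lemm}

\begin{proof}
Let $q=6d/(3d-4)$ and $\rho=3d/4$. Then $(3,q)$ is admissible, $q\le\rho$ because $d\ge4$, and $d/q-d/\rho=s_c-1$. By H\"older's inequality, \eqref{besov} and Proposition~\ref{split},
\[
\|fg\|_{L^{3/2}_tL^{q'}_x}\le\|f\|_{L^3_tL^\rho_x}\|g\|_{L^3_tL^q_x}\lesssim\|f\|_{\dot Z^{s_c-1}_{\sigma_1}}\|g\|_{U^2_{\sigma_2}}.
\]
Now use Proposition~\ref{duhamel}(i).
\end{proof}

\begin{prop}\label{key}
Put $\delta:=\sigma_1\sigma_2-\sigma_3(\sigma_1+\sigma_2)$. Assume either that $\delta>0$, or that $d\ge4$ and $\sigma_2\ne\sigma_3$. Then for $s\ge0$ and $1\le j\le d$,
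\[
\|I_{\sigma_3}(f\,\p_jg)\|_{\dot Z^s_{\sigma_3}}\lesssim
\|f\|_{\dot Z^{s_c}_{\sigma_1}}\|g\|_{\dot Z^s_{\sigma_2}}+\|f\|_{\dot Z^s_{\sigma_1}}\|g\|_{\dot Z^{s_c}_{\sigma_2}}.
\]
\end{prop}

\begin{proof}
We drop the indices $\sigma_k$ from the notation. Since $\delta=(\sigma_3-\sigma_1)(\sigma_3-\sigma_2)-\sigma_3^2$, the form \eqref{Omega} is definite when $\delta>0$. In particular $\sigma_2\ne\sigma_3$ under either assumption. We can thus fix a dyadic $\eps\le1/8$ such that $|\Omega|\gtrsim|\xi_2|^2$ for $|\xi_1|\le4\eps|\xi_2|$. With $P_{\sim N}:=\sum_{\eps N<L<N/\eps}P_L$, we have $I(f\p_jg)=\sum_N(A_N+B_N+C_N)$, where
\begin{gather*}
A_N=I(P_{\le\eps N}f\cdot\p_jP_Ng),\qquad
B_N=I(P_Nf\cdot\p_jP_{\le\eps N}g),\\
C_N=I(P_Nf\cdot\p_jP_{\sim N}g).
\end{gather*}

For $A_N$, Lemma~\ref{nonres} applies with $M\sim N^2$. The factor $M^{-1/2}$ cancels the derivative, and \eqref{mult} gives
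\begin{equation}\label{A}
\|A_N\|_{U^2}\lesssim\|f\|_{\dot Z^{s_c}}\|P_Ng\|_{U^2}.
\end{equation}
Next let $g_*$ be $P_{\le\eps N}g$ or $P_{\sim N}g$. We claim that
\begin{equation}\label{BC}
\|I(P_Nf\cdot\p_jg_*)\|_{U^2}\lesssim\|P_Nf\|_{U^2}\|g_*\|_{\dot Z^{s_c}}.
\end{equation}
We use the two lemmas with the roles of the factors exchanged. If $\delta>0$, then $|\Omega|\gtrsim N^2$ on the relevant supports, and \eqref{BC} follows from Lemma~\ref{nonres} and $\|\p_jg_*\|_{\dot Z^{s_c}}\lesssim N\|g_*\|_{\dot Z^{s_c}}$. If $d\ge4$, it follows from Lemma~\ref{highd} and $\|\p_jg_*\|_{\dot Z^{s_c-1}}\lesssim\|g_*\|_{\dot Z^{s_c}}$.

It remains to sum. The frequency supports of $A_N$ and $B_N$ lie in $N/4\le|\xi|\le4N$. Therefore, by \eqref{A} and \eqref{BC},
\begin{align*}
\Big\|\sum_N(A_N+B_N)\Big\|_{\dot Z^s}^2&\lesssim\sum_NN^{2s}\big(\|A_N\|_{U^2}^2+\|B_N\|_{U^2}^2\big)\\
&\lesssim\|f\|_{\dot Z^{s_c}}^2\|g\|_{\dot Z^s}^2+\|f\|_{\dot Z^s}^2\|g\|_{\dot Z^{s_c}}^2.
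\end{align*}
The frequency support of $C_N$ lies in $|\xi|\lesssim N$. Since $s\ge0$, \eqref{orth} gives $\|C_N\|_{\dot Z^s}\lesssim N^s\|C_N\|_{U^2}$. By \eqref{BC} and the Cauchy--Schwarz inequality,
\[
\sum_N\|C_N\|_{\dot Z^s}\lesssim\sum_NN^s\|P_Nf\|_{U^2}\|P_{\sim N}g\|_{\dot Z^{s_c}}\lesssim\|f\|_{\dot Z^s}\|g\|_{\dot Z^{s_c}}.\qedhere
\]
\end{proof}

\section{Proof of well-posedness and scattering}\label{sec:proof}

\begin{defn}
Let $\dot Z^{s_c}_\sigma$ be the space of $u\in C(\R;\dot H^{s_c})$ with $\|u\|_{\dot Z^{s_c}_\sigma}<\infty$. For $s\ge s_c$, let $Z^s_\sigma$ be the space of $u\in C(\R;H^s)$ with
\[
\|u\|_{Z^s_\sigma}:=\|u\|_{\dot Z^0_\sigma}+\|u\|_{\dot Z^s_\sigma}<\infty.
\]
Restrictions to $[0,\infty)$ are normed by the infimum over all extensions. We put
\[
\dot X^{s_c}([0,\infty)):=\dot Z^{s_c}_\alpha([0,\infty))\times\dot Z^{s_c}_\beta([0,\infty))\times\dot Z^{s_c}_\gamma([0,\infty)),
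\]
and denote by $\dot X^{s_c}_r([0,\infty))$ its closed ball of radius $2r$ about the origin. The sets $X^s([0,\infty))$ and $X^s_r([0,\infty))$ are formed in the same way from $Z^s_\sigma$.
\end{defn}

We treat both parts of Theorem~\ref{main} together. Let $(\HH,E_\sigma,X)$ stand for
\[
(\dot H^{s_c},\dot Z^{s_c}_\sigma,\dot X^{s_c}([0,\infty)))\qquad\text{or}\qquad(H^s,Z^s_\sigma,X^s([0,\infty))).
\]
Then $\sup_t\|u(t)\|_\HH\le\|u\|_{E_\sigma}$, and $E_\sigma$ and $X$ are Banach spaces. For $u\in E_\sigma$, the truncations $u^{(n)}:=\sum_{2^{-n}\le N\le2^n}P_Nu$ belong to $\D_\sigma$ and converge to $u$ in $E_\sigma$, by \eqref{mult}.

\begin{rem}
The definitions in \cite{Hi} also list the condition $u\in U^2_\sigma$. They are to be understood up to completion, as in \cite{HHK}; for instance, data in $\dot H^{s_c}$ need not lie in $L^2$. Since the truncations are dense, the spaces above are exactly these completions.
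\end{rem}

Apply Proposition~\ref{key} with the exponent $s_c$, or with the exponents $0$ and $s$, noting that $\|\cdot\|_{\dot Z^{s_c}_\sigma}\le\|\cdot\|_{Z^s_\sigma}$. Under the assumptions of that proposition, the limit
\[
I_{\sigma_3}(f\p_jg):=\lim_{n\to\infty}I_{\sigma_3}(f^{(n)}\p_jg^{(n)})
\]
exists in $E_{\sigma_3}$ for all $f\in E_{\sigma_1}$ and $g\in E_{\sigma_2}$, and
\begin{equation}\label{bil}
\|I_{\sigma_3}(f\p_jg)\|_{E_{\sigma_3}}\lesssim\|f\|_{E_{\sigma_1}}\|g\|_{E_{\sigma_2}}.
\end{equation}
The limit depends only on the values of $f$ and $g$ for $t\ge0$, so \eqref{bil} also holds for the restriction norms.

Applying $i\p_t+\sigma_3\Delta$ shows that $f^{(n)}\p_jg^{(n)}$ converges in the sense of distributions on $(0,\infty)\times\R^d$. The limit is the usual product when the regularity is at least $1/2$, in particular whenever $d\ge3$. Below that regularity it defines the product, as the dyadic sums in \cite{Hi} do. A \emph{solution} of \eqref{sys} in $X$ is a triple satisfying the Duhamel equations
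\begin{equation}\label{int}
\begin{split}
u&=e^{it\alpha\Delta}u_0+iI_\alpha((\nabla\cdot w)v),\\
v&=e^{it\beta\Delta}v_0+iI_\beta((\nabla\cdot\overline w)u),\\
w&=e^{it\gamma\Delta}w_0-iI_\gamma(\nabla(u\cdot\overline v)).
\end{split}
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
We first check that
\begin{equation}\label{lin}
\|e^{it\sigma\Delta}\phi\|_{E_\sigma([0,\infty))}\le\|\phi\|_\HH.
\end{equation}
The functions $\eta_n=2^{-n}\sum_{k=1}^{2^n}\ee_{[-1+k2^{-n},\infty)}$ converge pointwise to a continuous function $\eta$ which equals $1$ on $[0,\infty)$. For $\phi\in L^2$, the triangle inequality and \eqref{step} give
\[
\|\eta_n\phi\|_{U^2}\le\|\phi\|_{L^2},\qquad\|(\eta_{n+1}-\eta_n)\phi\|_{U^2}\le2^{-n/2}\|\phi\|_{L^2}.
\]
Hence $\|\eta\phi\|_{U^2}\le\|\phi\|_{L^2}$. Applying this to each $P_N\phi$, we see that the extension $\eta(t)e^{it\sigma\Delta}\phi$ proves \eqref{lin}.

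By the Leibniz rule, every component of the nonlinearity is a sum of terms $f\p_jg$ of the following four types.
\[
\begin{array}{c|c|c|c}
\text{equation}&(f,g)&(\sigma_1,\sigma_2,\sigma_3)&\sigma_3-\sigma_2\\ \hline
u&(v_k,w_j)&(\beta,\gamma,\alpha)&\alpha-\gamma\\
v&(u_k,\overline{w}_j)&(\alpha,-\gamma,\beta)&\beta+\gamma\\
w&(\overline{v}_k,u_k)&(-\beta,\alpha,\gamma)&\gamma-\alpha\\
w&(u_k,\overline{v}_k)&(\alpha,-\beta,\gamma)&\beta+\gamma
\end{array}
\]
In each row $\delta=\theta$. Thus the assumptions of the theorem imply those of Proposition~\ref{key} in all four cases. By \eqref{bil} and \eqref{lin}, the system \eqref{int} has the form
\[
A=\Phi(A):=SA_0+\mathcal B(A,A),\qquad A=(u,v,w),\quad A_0=(u_0,v_0,w_0),
\]
where $S$ is linear, $\mathcal B$ is real bilinear, and
\[
\|SA_0\|_X\le\|A_0\|_{\HH^3},\qquad\|\mathcal B(A,A')\|_X\le C\|A\|_X\|A'\|_X.
\]
Put $r_0=1/(8C)$. If $r\le r_0$, $\|A_0\|_{\HH^3}\le r$ and $A,A'\in B_{2r}(X)$, then
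\[
\|\Phi(A)\|_X\le r+4Cr^2\le2r,\qquad\|\Phi(A)-\Phi(A')\|_X\le\tfrac12\|A-A'\|_X.
\]
So $\Phi$ has exactly one fixed point in $B_{2r}(X)$. If $A$ and $A'$ are the solutions with data $A_0$ and $A_0'$, the same estimates give $\|A-A'\|_X\le2\|A_0-A_0'\|_{\HH^3}$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{scat}}]
Let $u\in E_\sigma$. Each function $e^{-it\sigma\Delta}u^{(n)}(t)$ lies in $U^2$ and has compact frequency support, so it has a limit in $\HH$ as $t\to\infty$. These functions converge to $e^{-it\sigma\Delta}u(t)$ in $\HH$, uniformly in $t$. Hence $e^{-it\sigma\Delta}u(t)$ also has a limit in $\HH$. Apply this to extensions of $u$, $v$ and $w$, and use Remark~\ref{reverse} for $t\to-\infty$.
\end{proof}

\begin{rem}
For $(i\p_t-\Delta)u=\overline u(\nabla\cdot\overline u)$ we have $(\sigma_1,\sigma_2,\sigma_3)=(1,1,-1)$ and $\delta=3$. The same two proofs therefore give small data global well-posedness and scattering for this equation when $d\ge2$ and $s\ge s_c$, which is \cite[Theorem 1.6]{Hi}.
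\end{rem}

\end{document}
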